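\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\E{\mathrm E}
\def\P{\mathrm P}
\def\d{\mathrm d}
\def\e{\mathrm e}
\def\1{{\bf 1}}
\def\la{\lambda}
\def\vep{\varepsilon}
\def\F{{\cal F}}
\def\Var{\operatorname{Var}}
\def\den{\operatorname{den}}
\def\limd{\stackrel{\rm d}{\longrightarrow}}
\newcommand{\noi}{\noindent}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}{Remark}[section]

\begin{document}

\title{Limit laws for coprime pairs \\ in random squares and oblique polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\bf Abstract.} We study the number of coprime pairs in a large window placed at random in the plane. For the lattice square of side $N$, the limit theory of Sugita and Takanobu (2003) degenerates when every prime eventually divides $N$, and one expects a normal limit after standardization. We prove this when the least prime not dividing $N$ exceeds $(\log N)^{1/2+\vep}$, which covers primorials and factorials. We also show that it is false in general and that the exponent $1/2$ is sharp. For the dilates of any convex polygon we find a necessary and sufficient condition for the central limit theorem, in terms of the continued fractions of the slopes. The critical irrationality exponent is $3$. Below it, the counts converge to a self-similar Gaussian random field.
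\end{quote}

\smallskip
{\small \noi {\it Keywords:} visible lattice points; central limit theorem; martingale; continued fraction; anisotropic scaling}

\section{Introduction}

\cite{st2003, ff2024, ji2026} investigated the number $S(K)$ of coprime pairs of integers, or lattice points visible from the origin, in a random translate of a window $K \subset \R^2$. The translation is uniform in a large region, which is sent to infinity before $K$ grows. The mean of $S(K)$ is $\rho |K|$, where $\rho = 6/\pi^2$ and $|K|$ is the area. The problem is to decide for which growing windows
\begin{equation}\label{clt}
\frac{S(K) - \rho|K|}{\sqrt{V(K)}} \limd {\cal N}(0,1), \qquad V(K) := \Var S(K).
\end{equation}

Sugita and Takanobu \cite{st2003} raised this question for the squares $K_N = (0,N]^2$ with integer $N$. They showed that $N^{-1}(S(K_N) - \rho N^2)$ does not converge, and they described its limit points through the residues of $N$ modulo primes. Let $p(N)$ be the least prime not dividing $N$. When $p(N) \to \infty$, that is, when $N$ tends to zero in their compactification of $\Z$, the limit is zero. The law of the standardized count is then left undetermined.

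\medskip
\noi {\bf Conjecture.} {\it Relation \eqref{clt} holds for $K = K_N$ whenever $p(N) \to \infty$.}
\medskip

\noi To our recollection this conjecture goes back to Sugita and Takanobu, who supported it numerically. We state it in our own words and have not checked the original wording; no result below depends on it.

Fern\'andez and Fern\'andez \cite{ff2024} gave formulas for the law of $S(K_N)$ at fixed $N$. Recently Ji \cite{ji2026} proved \eqref{clt} for discs of radius $\la$, with variance of order $\la \log \la$. The analogous theorem for squarefree integers in short intervals is due to Gorodetsky, Mangerel and Rodgers \cite{gmr2023}. We know of no earlier proof of \eqref{clt} for any sequence of polygons.

This paper settles the conjecture and solves the problem for dilated convex polygons. {\it The conjecture is false in general, but true when $p(N) \ge (\log N)^{1/2+\vep}$, and the exponent $1/2$ cannot be lowered.} For a polygon, the answer depends only on the slopes of its sides, and {\it the threshold is the irrationality exponent $3$.} In particular, almost every rotation of a square satisfies \eqref{clt}, although the square itself does not. Table~1 summarizes the results.

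\begin{table}[htbp]
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
Window & Variance & Relation \eqref{clt} \\
\hline
$K_N$ with $p(N) \ge (\log N)^{1/2+\vep}$ & $N^{2+o(1)}$ & holds \\
$K_N$ for certain $N$ with $p(N) \sim (\log N)^{1/2}$ & $\asymp N^2/\log N$ & fails \\
\hline
$\la K$, all slopes irrational of exponent $<3$ & $\sim \sigma^2(K) \la$ & holds \\
$\la K$, some slope rational or of exponent $>3$ & -- & fails \\
\hline
$\la \times \la^\gamma$ rectangle parallel to the axes & $\la^{2\max(1,\gamma)+o(1)}$ & fails \\
$\la \times \la^\gamma$ rectangle with slope of exponent $2$ & $\la^{(1+\gamma)/2+o(1)}$ & holds \\
\hline
\end{tabular}
\caption{Fluctuations of the number of coprime pairs.}
\end{center}
\end{table}

We expand $S(K)$ over rational frequencies and truncate their numerators, as in \cite{ji2026}. In place of the method of moments we use a martingale ordered by the largest prime factor of the denominator, a device applied to random multiplicative functions by Harper \cite{har2013}. Oblique windows are handled by a linear change of variables followed by an $L^2$ approximation of the coefficients, the scheme used in \cite{ps2020} for linear random fields. We do not treat curved windows or higher dimensions, and we do not classify all sequences with $p(N)$ below the threshold.

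Sec.~2 defines the model and states Theorems \ref{thmN}--\ref{thmR}. They are proved in Sec.~3. Sec.~4 (Appendix) supplies two estimates for the contributions of individual directions.

\smallskip

\noi {\it Notation.} The letters $p, \ell$ denote primes, $P_z := \prod_{p \le z} p$, and $P^+(d)$ is the largest prime factor of $d$. We write $\mu$ for the M\"obius function, $\e(x) := \exp(2\pi i x)$, $\hat f(\xi) := \int f(x) \e(\xi \cdot x) \d x$, and $\|x\|$ for the distance from $x$ to $\Z$. For $\xi \in \Q^2$, $\den \xi$ is the least $d \ge 1$ with $d\xi \in \Z^2$. Positive constants $c, C$ may depend on the fixed polygons.

\section{Main results}

Let $\omega_p$ be uniform on $(\Z/p\Z)^2$ and let $u$ be uniform on $[0,1)^2$, all independent. For bounded measurable $f$ with bounded support, put
$$
X(t) := \prod_p \1(t + \omega_p \ne 0), \qquad S(f) := \sum_{t \in \Z^2} X(t) f(t-u), \qquad \bar S(f) := S(f) - \rho \int f,
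$$
and $S(K) := S(\1_K)$. If $x$ is uniform on $[0,R]^2$, the number of coprime pairs in $x+K$ converges in law to $S(K)$ as $R \to \infty$, jointly for finitely many $K$; see \cite{st2003, mar2022}. For $K = K_N$ the variable $u$ plays no role, so this is the model of \cite{st2003}.

Let $\Xi$ be the group of $\xi \in \Q^2$ with $\den \xi$ squarefree. For squarefree $d$, the $\omega_p$ with $p \mid d$ define a residue class $\omega \bmod d$. Thus $\chi_\xi := \e(\xi \cdot (u+\omega))$ is defined for $\xi \in \Xi$. We have $\chi_\xi \chi_{\xi'} = \chi_{\xi+\xi'}$, and $\E \chi_\xi = 0$ for $\xi \ne 0$. Set
$$
\alpha(d) := \frac{\mu(d)}{d^2} \prod_{p \nmid d} \Big(1-\frac1{p^2}\Big), \quad
\beta(d) := \mu(d)^2 \prod_{p \nmid d} \Big(1-\frac2{p^2}\Big), \quad
\kappa := \prod_p \Big(1 - \frac3{p^2} + \frac2{p^3}\Big).
$$
Then $\rho \le d^2|\alpha(d)| \le 1$ for squarefree $d$. The following expansion is known in substance \cite{bmp2000, ji2026}.

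\begin{prop}\label{propF} With convergence in $L^2$,
\begin{equation}\label{four}
\bar S(f) = \sum_{\xi \in \Xi \setminus \{0\}} \alpha(\den \xi) \hat f(\xi) \chi_\xi, \qquad
\Var S(f) = \sum_{d \ge 1} \frac{\beta(d)}{d^4} \sum_{n \in \Z^2 \setminus \{0\}} |\hat f(n/d)|^2 .
\end{equation}
In particular, with $\nu(x) := \|x\|(1-\|x\|)$,
\begin{equation}\label{rect}
V\big((0,\tau_1] \times (0,\tau_2]\big) = \sum_{d \ge 1} \beta(d) \Big\{ \frac{\tau_1^2}{d^2} \nu\Big(\frac{\tau_2}{d}\Big) + \frac{\tau_2^2}{d^2} \nu\Big(\frac{\tau_1}{d}\Big) + \nu\Big(\frac{\tau_1}{d}\Big) \nu\Big(\frac{\tau_2}{d}\Big) \Big\}.
\end{equation}
\end{prop}

Let $\Phi := \prod_p (1 - \delta_p/p)$, where the $\delta_p$ are independent Bernoulli variables with mean $1/p$. This is the limit law of $\varphi(n)/n$, with $\varphi$ Euler's function. It is nondegenerate, lies in $[0,1]$ and has mean $\rho$.

\begin{thm}\label{thmN} (i) Relation \eqref{clt} holds for $K_N$ along any sequence such that $p(N) \to \infty$ and
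\begin{equation}\label{condN}
\frac{1}{(\log p(N))^8} \sum_{p \nmid N} \Big(\frac{p(N)}{p}\Big)^2 \to \infty.
\end{equation}
These conditions hold if $N \to \infty$ and $p(N) \ge (\log N)^{1/2} (\log\log N)^5$. In particular, they hold for $N = P_k$, $N = k!$ and $N = \operatorname{lcm}(1,\dots,k)$.

\smallskip
\noi (ii) There is a sequence $N \to \infty$ with $p(N) \sim (\log N)^{1/2}$ along which
$$
\frac{S(K_N) - \rho N^2}{\sqrt{V(K_N)}} \limd \frac{2\rho - \Phi - \Phi'}{\sqrt{2 \Var \Phi}},
$$
where $\Phi'$ is an independent copy of $\Phi$. The limit is bounded, hence not normal.
\end{thm}

Now let $K$ be a convex polygon. A vertical side counts as having rational slope. For a side with irrational slope, let $q_0 = 1, q_1, \dots$ be the denominators of the continued fraction convergents of the slope. Its irrationality exponent is $1 + \limsup_k \log q_{k+1}/\log q_k$. If all slopes are irrational, put
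$$
\Lambda(\la) := \sum_{\rm sides} \ \sum_{k \ge 0} \frac{\min(\la, q_{k+1})}{q_k^2}, \quad \la \ge 1.
$$

\begin{thm}\label{thmP} Relation \eqref{clt} holds for $\la K$ as $\la \to \infty$ if and only if all slopes of $K$ are irrational and, for every side,
\begin{equation}\label{condP}
\frac{q_{k+1}}{q_k^2} = o\big(\Lambda(q_{k+1})\big), \quad k \to \infty.
\end{equation}
In that case $V(\la K) \asymp \la \Lambda(\la)$. The condition holds if all slopes are irrational of exponent less than $3$. It fails if some slope has exponent greater than $3$.
\end{thm}

\begin{thm}\label{thmG} Let ${\cal K}$ be the class of convex polygons all of whose sides have irrational slope with $\sum_k q_{k+1}/q_k^2 < \infty$. The finite-dimensional distributions of $\{\la^{-1/2} \bar S(\la K), \, K \in {\cal K}\}$ converge, together with the covariances, to those of the centered Gaussian field with covariance
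\begin{equation}\label{cov}
\Gamma(K,K') := \kappa \sum_{n \in \Z^2 \setminus \{0\}} \int_0^\infty \tau^2 \, \hat \1_K(\tau n) \overline{\hat \1_{K'}(\tau n)} \, \d \tau.
\end{equation}
Moreover, $\sigma^2(K) := \Gamma(K,K) \in (0,\infty)$.
\end{thm}

\begin{thm}\label{thmR} Let $\gamma > 0$, let $O$ be a rotation, and let $K = O\big((0,\la] \times (0,\la^\gamma]\big)$ with $\la \to \infty$.

\smallskip
\noi (i) If $O$ is the identity, then $V(K) = \la^{2\max(1,\gamma)+o(1)}$ and \eqref{clt} fails.

\smallskip
\noi (ii) If the slopes of $K$ are irrational of exponent $2$, then $V(K) = \la^{(1+\gamma)/2+o(1)}$ and \eqref{clt} holds.
\end{thm}

\begin{rem}{\rm The conjecture is true for typical $N$. Among the multiples of $P_z$, those with a prime factor in $(z,2z]$ have relative density $O(1/\log z)$. For all the others, $z < p(N) \le 2z$ and the sum in \eqref{condN} is at least $cz/\log z$.

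Theorems \ref{thmG} and \ref{thmR}(ii) apply to almost all slopes and, by Roth's theorem, to all irrational algebraic slopes. The field \eqref{cov} is self-similar with index $1/2$ and invariant under translations and $GL_2(\Z)$. In Theorem \ref{thmR}(i) the variance exponent changes its form at $\gamma = 1$, as in the scaling transition of \cite{ps2015}. A typical rotation removes this change.}
\end{rem}

\section{Proofs of Proposition \ref{propF} and Theorems \ref{thmN}--\ref{thmR}}

Let $\F_z$ be the $\sigma$-field generated by $u$ and the $\omega_p$, $p \le z$. Then $\E[\chi_\xi | \F_z]$ equals $\chi_\xi$ if $\den \xi \mid P_z$, and zero otherwise. Our Gaussian limits take the following form, for centered real variables $G_n$ bounded in $L^2$:
\begin{equation}\label{cond}
\E \big| \E[\exp(itG_n) | \F_z] - \exp(-t^2 \E G_n^2/2) \big| \to 0 \quad \text{for all fixed } t \in \R, \ z \ge 1.
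\end{equation}
Property \eqref{cond} is inherited under $L^2$ approximation. Namely, it holds for $G_n$ if for every $\vep>0$ it holds for some $G_n'$ with $\limsup_n \E|G_n - G'_n|^2 < \vep$.

\begin{lem}\label{lemM} Let $G_n = \sum_p D_{n,p}$ be finite sums, where $D_{n,p}$ is a real-valued finite linear combination of the $\chi_\xi$ with $P^+(\den \xi) = p$, and the least prime that occurs tends to infinity. If $\E G_n^2$ is bounded,
$\Var (\sum_p D_{n,p}^2) \to 0$ and $\sum_p \E D_{n,p}^4 \to 0$, then \eqref{cond} holds.
\end{lem}

\begin{proof} We may assume that $\E G_n^2 \to \sigma^2$. Let $B_n \in \F_z$ with $\liminf \P(B_n) > 0$. For large $n$, the $D_{n,p}$ are martingale differences under $\P(\cdot|B_n)$. Under these measures $\E \max_p D_{n,p}^2 \to 0$, and $\sum_p D_{n,p}^2 \to \sigma^2$ in probability. By McLeish's central limit theorem \cite[Theorem 3.2]{hh1980}, these two properties imply $G_n \limd {\cal N}(0,\sigma^2)$ under $\P(\cdot|B_n)$. Hence $\E[(\exp(itG_n) - \exp(-t^2\sigma^2/2)) \1_B] \to 0$ uniformly in $B \in \F_z$, which gives \eqref{cond}.
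\end{proof}

A {\it direction} is a primitive vector $a \in \Z^2$, one being chosen from each pair $\pm a$. Every nonzero $\xi \in \Xi$ has a unique form $\xi = (m/d)a$ with $a$ a direction, $m \ne 0$, $d = \den \xi$ and $\gcd(m,d) = 1$. We say that $\xi$ lies in {\it block} $j$ if $2^j \le d < 2^{j+1}$.

\begin{prop}\label{propB} Fix $M \ge 1$. Let $G_n = \sum_\xi b_n(\xi) \chi_\xi$ be real-valued and involve only frequencies with $|m| \le M$ in blocks $j \ge J_n$, where $J_n \to \infty$. Suppose that each block involves at most $M$ directions, and that $|b_n(\xi)|^2 \le 2^{-j} B_{n,j}$ in block $j$, where $\sum_j B_{n,j} \le M$. Then \eqref{cond} holds.
\end{prop}

\begin{proof} We suppress $n$ and may assume that the sum is finite. Fix $\eta \in (0,1)$. The number of $d \le x$ with $P^+(d) \le x^\eta$ is at most $Cx \exp(-1/(2\eta))$ for $x^\eta \ge 2$; see \cite[Theorem III.5.1]{ten2015}. So deleting from each block $j$ the frequencies with $P^+(d) \le 2^{\eta j}$ changes $G$ by at most $C_M \exp(-1/(2\eta))$ in mean square. We may therefore assume that $P^+(d) > 2^{\eta j}$ in block $j$. Constants below depend on $M$ and $\eta$.

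Let $D_p$ be the part of $G$ with $P^+(d) = p$. Let $w_{j,p}$ be the sum of $|b(\xi)|^2$ over its frequencies in block $j$. Counting multiples of $p$ gives
$$
w_{j,p} \le CB_j/p, \qquad \max_p w_{j,p} \le C2^{-\eta j}, \qquad \sum_p w_{j,p} \le CB_j.
$$
In particular $\max_p \E D_p^2 \to 0$. For $\zeta \ne 0$ let $r(\zeta)$ be the sum of $|b(\xi)b(\xi')|$ over pairs with $\xi - \xi' = \zeta$ and $P^+(d) = P^+(d')$. Expanding $D_p^2 = D_p \overline{D_p}$ in the $\chi_\zeta$, we obtain
$$
\Var \Big(\sum_p D_p^2\Big) \le \sum_{\zeta \ne 0} r(\zeta)^2, \qquad
\sum_p \E D_p^4 \le \sum_p (\E D_p^2)^2 + \sum_{\zeta \ne 0} r(\zeta)^2.
$$
By Lemma \ref{lemM}, it remains to prove that $r \to 0$ in $\ell^2$.

Write $r = \sum_{j,j'} r_{jj'}$ according to the blocks of $\xi$ and $\xi'$, and let $J = \max(j,j')$. We claim that a given $\zeta \ne 0$ has at most $C2^{\eta J/2}$ representations $\zeta = (m/d)a - (m'/d')a'$ from these blocks. There are $O(1)$ choices of $a, a', m, m'$. If $a \ne a'$, linear independence determines $d$ and $d'$. If $a = a'$, then $\zeta = (h/k)a$ in lowest terms, with $h \ne 0$ and $k \le 4^{J+1}$, and
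$$
(hd - km)(hd' + km') = -k^2 mm' \ne 0.
$$
The divisor bound proves the claim. By the Cauchy--Schwarz inequality,
$$
\sum_{\zeta \ne 0} r_{jj'}(\zeta)^2 \le C2^{\eta J/2} \sum_p w_{j,p} w_{j',p} \le C2^{-\eta J/2}.
$$
Hence the $\ell^2$ norm of $r$ is at most $C\sum_{j,j' \ge J_n} 2^{-\eta \max(j,j')/4} \to 0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propF}] For squarefree $d$, the Poisson formula gives, in $L^2$,
$$
T_d := \sum_{t \equiv -\omega \, ({\rm mod}\, d)} f(t-u) - d^{-2} \int f = d^{-2} \sum_{n \ne 0} \hat f(n/d) \chi_{n/d}.
$$
With $\rho_z := \prod_{p>z}(1-p^{-2})$, inclusion--exclusion gives
\begin{equation}\label{sieve}
\E[\bar S(f) | \F_z] = \rho_z \sum_{d \mid P_z} \mu(d) T_d.
\end{equation}
If $\den \xi \mid P_z$, the coefficient of $\chi_\xi$ here is $\alpha(\den \xi) \hat f(\xi)$. Letting $z \to \infty$ proves the expansion. The variance formula follows from $\alpha(q)^2 = \sum_{d:\, q \mid d} \beta(d) d^{-4}$. Finally, \eqref{rect} follows from $\sum_{m \ne 0} \sin^2(\pi m x)/(\pi m)^2 = \nu(x)$.
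\end{proof}

\begin{proof}[Proof of Theorem \ref{thmN}] Put $p_0 := p(N)$ and $s^2 := \sum_{p \nmid N} p^{-2}$. Then $p_0^{-2} \le s^2 \le 2/p_0$, and $p_0 \le C\log N$ by Chebyshev's estimate. Separate the frequencies on the two coordinate axes in \eqref{four}:
$$
\bar S(K_N) = N(U_N + U'_N) + R_N, \qquad U_N := \sum_{m/d} b_N(m/d) \chi_{(m/d,0)}.
$$
The sum is over nonzero reduced fractions with squarefree denominator, and
\begin{equation}\label{bN}
b_N(m/d) := \alpha(d) \, d \, \frac{\e(Nm/d) - 1}{2\pi i m}, \qquad |b_N(m/d)| \le \frac{1}{|m|d}.
\end{equation}
The variable $U'_N$ is an independent copy of $U_N$, and $R_N$ is orthogonal to both. By the last term of \eqref{rect}, $\E R_N^2 \le \sum_d \min(1,N/d)^2 \le 2N$. Note that $b_N(m/d) = 0$ if $d \mid N$.

We first show that, for large $p_0$,
\begin{equation}\label{low}
\sigma_N^2 := \E U_N^2 \ge cs^2 (\log p_0)^{-4}.
\end{equation}
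Let $p \nmid N$ and $p \le p_0^2$. Write $N \equiv r \pmod p$ with $0 < |r| \le p/2$, and let $\ell$ be the least prime not dividing $r$. Then $\ell \le C\log p_0 < p_0$, so $\ell \mid N$. Write $N/\ell \equiv r' \pmod p$ with $|r'| \le p/2$. Now $\ell r' \equiv r \pmod p$ but $\ell r' \ne r$, so $\ell|r'| \ge p/2$. Thus $\|N/(p\ell)\| \ge 1/(2\ell)$, and $|b_N(1/(p\ell))| \ge c/(p\ell^2)$. These frequencies are distinct for distinct $p$. The primes $p > p_0^2$ contribute at most $p_0^{-2}$ to $s^2$, hence at most half of it. This proves \eqref{low}.

It follows that $\sigma_N^2 \ge c(\log N)^{-3}$. So $R_N$ is negligible and $V(K_N) \sim 2N^2\sigma_N^2$. It suffices to find the limit law of $U_N/\sigma_N$.

\smallskip
\noi \underline{Part (i).} For $p \nmid N$, let $D_p$ be the sum of the terms of $U_N$ with frequency $m/(pd)$, where $d \mid N$ and $|m|, d \le p^{1/3}$. Any other nonzero term has either two primes not dividing $N$ in its denominator, or one such prime $p$ and $\max(|m|,d) > p^{1/3}$. By \eqref{bN} and \eqref{low},
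$$
\E \Big|U_N - \sum_{p \nmid N} D_p\Big|^2 \le Cs^4 + C\sum_{p \nmid N} p^{-7/3} \le Cs^2 p_0^{-1/3} = o(\sigma_N^2).
$$
Two distinct frequencies of $D_p$ differ by $(md' - m'd)/(pdd')$, where $0 < |md' - m'd| \le 2p^{2/3} < p$. The denominator of this difference is divisible by $p$. Hence $\E[D_p^2 | \F_{p-1}] = \E D_p^2$, and the variables $D_p^2 - \E D_p^2$ are orthogonal. Also $|D_p| \le C(\log p)^2/p$ by \eqref{bN}. Therefore
$$
\Var\Big(\sum_p D_p^2\Big) \le \sum_p \E D_p^4 \le C \sigma_N^2 \frac{(\log p_0)^4}{p_0^2} \le C\sigma_N^4 \frac{(\log p_0)^8}{p_0^2 s^2} = o(\sigma_N^4),
$$
by \eqref{low} and \eqref{condN}. The same bounds hold for finite subsums. Lemma \ref{lemM} gives $U_N/\sigma_N \limd {\cal N}(0,1)$.

For the second assertion take $x = C\log N$, with $C$ so large that $P_x \ge N^2$. At least $\log N/\log x$ primes $p \le x$ do not divide $N$. So $s^2 \ge c/(\log N \log\log N)$. Under the stated hypothesis, $p_0^2 s^2 \ge c(\log\log N)^9 \ge c(\log p_0)^9$, which implies \eqref{condN}. In the three examples, $p(N) > k$ and $\log N \le Ck\log k$.

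\smallskip
\noi \underline{Part (ii).} Let $p \to \infty$ through the primes. Choose $w \to \infty$ with $P_w \le \sqrt p$, and $r \in [1,P_w]$ with $r \equiv -p \pmod{P_w}$. Put $Q := P_{p^2}/p$ and $N := kQ$, where $1 \le k < p$ is chosen so that $N \equiv r \pmod p$. Then $p(N) = p$, and $\log N \sim p^2$ by the prime number theorem.

The terms of $U_N$ whose denominator contains a prime $\ell > p^2$ have total variance at most $C\sum_{\ell > p^2} \ell^{-2} = o(p^{-2})$. All other nonzero terms have frequency $m/(pd)$ with $d \mid Q$.

Fix $m/d$. For large $p$ we have $d \mid P_w$ and $d \mid N$. The integer $n := (N-r)/p$ then satisfies $pn \equiv -r \equiv p \pmod d$, so $n \equiv 1 \pmod d$. Thus
$$
\frac{N}{pd} \equiv \frac1d + \frac{r}{pd} \pmod 1, \qquad \frac rp \to 0.
$$
Since $\alpha(pd) = -\alpha(d)/(p^2-1)$, we get $p\, b_N(m/(pd)) \to -b_1(m/d)$. By \eqref{bN} this convergence also holds in $\ell^2$.

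As $m/d$ ranges over fractions with $d \mid Q$, the families $(\chi_{(m/(pd),0)})$ and $(\chi_{(m/d,0)})$ have the same mixed moments, and so the same law. Therefore $pU_N \limd -U_1$ and $p^2 \sigma_N^2 \to \E U_1^2$. Finally, $U_1$ is the conditional expectation of $\bar S(K_1) = X(1,1) - \rho$ given the first coordinates of $u$ and of all the $\omega_\ell$. This has the law of $\Phi - \rho$.
\end{proof}

We turn to polygons. Fix a finite real linear combination $f$ of indicators of convex polygons, and let ${\cal E}$ be the set of their edge vectors. For one polygon, with outer unit normals $n_v$, the divergence theorem gives
\begin{equation}\label{div}
\hat\1_K(\xi) = \frac{1}{2\pi i|\xi|^2} \sum_v (\xi \cdot n_v) \int_{{\rm edge}\ v} \e(\xi \cdot x) \, \d s.
\end{equation}
Hence $|\hat f(\xi)| \le C|\xi|^{-1} (1 + \min_{v \in {\cal E}} |\xi \cdot v|)^{-1}$.

Let $A$ be a real $2 \times 2$ matrix with $\Delta := |\det A| \ge 1$, and let $f_A(x) := f(A^{-1}x)$. For each direction $a$ define
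\begin{equation}\label{Wa}
y_a := A^\top a, \qquad d_a := 1 + \min_{v \in {\cal E}} |y_a \cdot v|, \qquad W_a := \frac{\Delta^2}{|y_a|^2 d_a}, \qquad W := \sum_a W_a.
\end{equation}
Since $\hat f_A(\xi) = \Delta \hat f(A^\top \xi)$, we have, uniformly in $A$,
\begin{equation}\label{coef}
|\alpha(d) \hat f_A(ma/d)|^2 \le d^{-4} |\hat f_A(ma/d)|^2 \le \frac{C W_a d_a}{m^2 (d+d_a)^2}.
\end{equation}
Let $S_a$ be the part of the series for $\bar S(f_A)$ with frequencies parallel to $a$. The $S_a$ are orthogonal, and $\Var S_a \le CW_a$. Thus $V := \Var S(f_A) \le CW$.

We also need the density $g_a$ of the image of $f_A(x)\d x$ under $x \mapsto a \cdot x$. It satisfies
\begin{equation}\label{ga}
\hat g_a(\tau) = \hat f_A(\tau a), \qquad g_a(s) = \frac{\Delta}{|y_a|} h_\theta\Big(\frac{s}{|y_a|}\Big), \qquad \theta := \frac{y_a}{|y_a|},
\end{equation}
where $h_\theta(s)$ is the integral of $f$ over the line $\theta \cdot x = s$. Chord lengths of a convex set are unimodal, so $h_\theta$ has total variation bounded uniformly in $\theta$.

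For each $j \ge 0$, list the directions with $2^j \le d_a < 2^{j+1}$ by increasing $|y_a|$. Call the first $M$ in each list {\it $M$-principal}. Proposition \ref{propA} shows that, for $M \ge 2\#{\cal E}$,
\begin{equation}\label{princ}
c\sqrt\Delta \le W < \infty, \qquad \sum_{a \text{ not $M$-principal}} W_a \le C\sqrt{\Delta/M}.
\end{equation}

\begin{prop}\label{propC} Let $A = A_n$ satisfy $\Delta \to \infty$.

\smallskip
\noi (i) If $\max_a W_a/d_a = o(W)$, then \eqref{cond} holds for $\bar S(f_A)/\sqrt W$. If also $V \ge cW$, then $\bar S(f_A)/\sqrt V \limd {\cal N}(0,1)$.

\smallskip
\noi (ii) If there are directions $a = a_n$ with $d_a \le C$ and $\Var S_a \ge cW$, then $\bar S(f_A)/\sqrt V$ does not converge in law to ${\cal N}(0,1)$.
\end{prop}

\begin{proof} \underline{Step 1: exceptional directions.} Suppose that $W_a/d_a \ge \delta W$ for a fixed $\delta>0$. Then $d_a \le 1/\delta$, and $|y_a| \le C_\delta \Delta^{3/4}$ by \eqref{princ}. If two such directions $a \ne a'$ attain the minimum in \eqref{Wa} at the same edge $v$, then
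$$
\Delta \le |\det(y_a,y_{a'})| \le C\big(|y_a| |y_{a'} \cdot v| + |y_{a'}| |y_a \cdot v|\big) \le C_\delta \Delta^{3/4}.
$$
So for large $n$ there are at most $\#{\cal E}$ such directions. Take $k$ maximal such that, for some $\delta>0$ and along some subsequence, there are $k$ of them. Pass to this subsequence and call these $k$ directions exceptional. By maximality, $W_a/d_a = o(W)$ uniformly over all other directions.

In case (i), $k=0$ and no subsequence is needed. In case (ii), $a_n$ is exceptional for large $n$. Write
$$
\bar S(f_A)/\sqrt W = Z_n + G_n, \qquad Z_n := W^{-1/2} \sum_{a \text{ exceptional}} S_a.
$$

\noi \underline{Step 2: $G_n$ satisfies \eqref{cond}.} Fix $M \ge 2\#{\cal E}$. Let $L_n \to \infty$ so slowly that the non-exceptional $M$-principal directions with $d_a \le L_n$ have total weight $\sum W_a = o(W)$. This is possible because their number is at most $M(1+\log_2 L_n)$.

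Keep in $G_n$ only the frequencies $(m/d)a$ such that $a$ is $M$-principal and
$$
d_a > L_n, \qquad |m| \le M, \qquad d_a/M \le d \le Md_a.
$$
By \eqref{coef} and \eqref{princ}, the mean square error is at most $CM^{-1/2} + o(1)$. In the remaining sum $d \ge L_n/M \to \infty$. Each block involves $O_M(1)$ directions, and each direction occurs in $O_M(1)$ blocks. By \eqref{coef}, the squared coefficients in block $j$ are at most $CM2^{-j} W_a/W$. Proposition \ref{propB} therefore applies, with a larger constant in place of $M$. Letting $M \to \infty$ proves \eqref{cond} for $G_n$, and with it part (i).

\smallskip
\noi \underline{Step 3: $Z_n$ has lighter than Gaussian tails.} For exceptional $a$ let $T_{d,a}$ be the part of $T_d$ with frequencies parallel to $a$. The one-dimensional Poisson formula gives
$$
T_{d,a} = \frac1d \Big( \sum_{j \in \Z} g_a\big(jd - a \cdot (u+\omega)\big) - \frac1d \int g_a \Big).
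$$
The bracket is bounded by the total variation of $g_a$. By \eqref{ga} this is at most $C\Delta/|y_a| = C\sqrt{W_a d_a} \le C\sqrt W$. So $|T_{d,a}| \le C\sqrt W/d$ almost surely. By \eqref{sieve},
$$
\E[S_a|\F_p] - \E[S_a|\F_{p-1}] = \rho_p \sum_{d \mid P_{p-1}} \mu(d) \big(p^{-2} T_{d,a} - T_{pd,a}\big).
$$
Since $\sum_{d \mid P_{p-1}} 1/d \le C\log p$, the martingale $\E[Z_n|\F_p]$ has increments bounded by $C(\log p)/p$. These bounds are square summable. Also $|\E[Z_n|\F_z]| \le C_z$. Apply the Azuma--Hoeffding inequality to the increments with $p > z$, for $z$ large. We find that for every $\vep > 0$,
\begin{equation}\label{tail}
\sup_n \E \exp(tZ_n) \le \exp(C_\vep|t| + \vep t^2), \quad t \in \R.
\end{equation}

\noi \underline{Step 4: proof of (ii).} By \eqref{coef}, $\E|Z_n - \E[Z_n|\F_z]|^2 \le C/z$ uniformly in $n$. Together with Step 2 this gives
$$
\E \exp(it(Z_n+G_n)) - \E \exp(itZ_n) \, \exp(-t^2\E G_n^2/2) \to 0.
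$$
Along a further subsequence, $V/W \to \sigma^2$ and $\E G_n^2 \to \sigma_0^2$. By orthogonality, $\sigma^2 - \sigma_0^2 = \lim \E Z_n^2 > 0$. If $\bar S(f_A)/\sqrt V$ converged to ${\cal N}(0,1)$, the last display would give $Z_n \limd {\cal N}(0,\sigma^2-\sigma_0^2)$. This contradicts \eqref{tail} for $\vep < (\sigma^2-\sigma_0^2)/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmP}] Take $f = \1_K$ and $A = \la I$. With $\vep_a := \min_v |a \cdot v|$,
$$
d_a = 1 + \la\vep_a, \qquad W_a = \frac{\la^2}{|a|^2(1+\la\vep_a)} \asymp \frac{\la \min(\la, 1/\vep_a)}{|a|^2}.
$$
Thus $W = W(\la)$ is increasing in $\la$, and $W(\la) \le \la^2 W(1)$.

Suppose for now that all slopes are irrational. The convergents $h_k/q_k$ of the slope of an edge $v$ give directions $a_k = \pm(h_k,-q_k)$, with $|a_k| \asymp q_k$ and $|a_k \cdot v| \asymp 1/q_{k+1}$. These directions tend to the normal of $v$, so $\vep_{a_k} \asymp 1/q_{k+1}$ as well. By Legendre's theorem, every other direction has $|a \cdot v| \ge c/|a|$.

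Among these other directions, at most $CQ\delta$ have $Q \le |a| < 2Q$ and $\delta \le |a \cdot v| < 2\delta$, by \eqref{count} below. Summing over dyadic $\delta \in [c/Q, CQ]$ and dyadic $Q$, we see that their sum $\sum |a|^{-2}|a \cdot v|^{-1}$ is at most $C\sum_Q Q^{-1}\log(2Q) < \infty$. Since $\Lambda \ge 1$,
\begin{equation}\label{WL}
W(\la) \asymp \la\Lambda(\la).
\end{equation}

\noi \underline{Sufficiency.} For each side put $\eta_k := q_{k+1}/(q_k^2 \Lambda(q_{k+1}))$, so that $\eta_k \to 0$. The function $\Lambda(\la)$ is nondecreasing and $\Lambda(\la)/\la$ is nonincreasing. Hence
\begin{equation}\label{eta}
\min(\la,q_{k+1})/q_k^2 \le \eta_k \Lambda(\la), \quad \la \ge 1.
\end{equation}
For $a = a_k$ this gives $W_a/(d_aW) \le C\eta_k \min(1,q_{k+1}/\la)$, which tends to zero uniformly in $k$. For directions that are not convergents of any side, $W_a/d_a \le (|a|\vep_a)^{-2} \le C$. So $\max_a W_a/d_a = o(W)$.

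Next we show that the terms of $\Lambda(\la)$ with $q_{k+1} > \la^{1/11}$ sum to $o(\Lambda(\la))$. Recall that $q_k$ grows at least geometrically. Those with $q_k > \la$ contribute $O(1/\la)$. Those with $q_{k+1} \le q_k^{3/2}$ are at most $q_k^{-1/2}$ each and contribute $o(1)$. The others have $q_k \le \la$ and $q_{k+1} > \max(\la^{1/11}, q_k^{3/2})$. From one of these to the next, $\log q_{k+1}$ grows by a factor of at least $3/2$, so their number is bounded. Each of them is $o(\Lambda(\la))$ by \eqref{eta}.

If $q_{k+1} \le \la^{1/11}$ and $a = a_k$, then $d_a \ge c\la^{10/11}$ and $|y_a| \le C\la^{12/11}$. For large $\la$, Proposition \ref{propL} gives $\Var S_a \ge cW_a \ge c\la q_{k+1}/q_k^2$. Summing, we get $V \ge c\la\Lambda(\la) \ge cW$. Proposition \ref{propC}(i) now yields \eqref{clt}, and $V \asymp \la\Lambda(\la)$.

\smallskip
\noi \underline{Necessity.} Suppose that the condition fails. We claim that there are an edge $v$, directions $a = a^{(j)}$ tending to its normal up to sign, and numbers $\la_j \to \infty$ such that
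$$
\la_j |a \cdot v| \le C, \qquad \la_j^2/|a|^2 \ge cW(\la_j).
$$
If $v$ has rational slope, take $a \perp v$ and $\la_j = j$. Otherwise all slopes are irrational. Take $a = a_k$ and $\la_j = q_{k+1}$ along a subsequence where $\eta_k \ge c$, and use \eqref{WL}.

Fix a small $\eta>0$ and let $\la \in [\eta\la_j, 2\eta\la_j]$. Write $\la a = r\theta$ with $|\theta|=1$, and multiply \eqref{div} at $\xi = \la a$ by $2\pi i r$. Edges not parallel to $v$ contribute $O(1/r)$. An edge $v'$ parallel to $v$, with midpoint $x_{v'}$, contributes
$$
\pm|v'| \, \e(r\theta \cdot x_{v'}) \big(1 + O(\eta) + o(1)\big).
$$
There are one or two such edges. If there are two, $|\theta \cdot (x_v - x_{v'})|$ tends to the distance between their lines, while $r$ ranges over an interval whose length tends to infinity. We then choose $\la$ so that the two main terms have the same argument.

In both cases $|\hat\1_K(\la a)| \ge c/(\la|a|)$. The single frequency $\xi = a$ gives
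$$
\Var S_a \ge \rho^2\la^4 |\hat\1_K(\la a)|^2 \ge c\la^2/|a|^2 \ge c\eta^2 W(\la).
$$
Since $d_a \le C$, Proposition \ref{propC}(ii) shows that \eqref{clt} fails along these $\la$.

\smallskip
\noi \underline{The exponent $3$.} If all exponents are less than $3$, then $\sum_k q_{k+1}/q_k^2 < \infty$ for each side, and \eqref{condP} holds. Conversely, under \eqref{condP} the proof of sufficiency gives $\Lambda(\la) \le 2\Lambda(\la^{1/11})$ for large $\la$. So $\Lambda(\la) = O(\log\la)$. Hence $q_{k+1}/q_k^2 = O(\log q_{k+1})$, and every exponent is at most $3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmG}] Let $f$ be a finite linear combination of indicators of polygons in ${\cal K}$, and let $A = \la I$. The estimates of the previous proof give
$$
\sum_a |a|^{-2}\vep_a^{-1} < \infty, \qquad W \asymp \la, \qquad \max_a W_a/d_a = o(W).
$$
By Proposition \ref{propC}(i) and the Cram\'er--Wold device, it remains to find the limit of $V/\la$. By \eqref{four},
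$$
\frac V\la = \sum_a \sum_{m \ne 0} \frac1\la \sum_{d \ge 1} \beta(d) \psi_{ma}(d/\la), \qquad \psi_n(s) := s^{-4}|\hat f(n/s)|^2.
$$
The function $\psi_{ma}$ is continuous on $(0,\infty)$ and bounded by $Cm^{-2}|a|^{-2}(s+\vep_a)^{-2}$. By \eqref{mean} below, $\beta$ has mean value $\kappa$. So the normalized inner sum tends to
$$
\kappa\int_0^\infty \psi_{ma}(s) \, \d s = \kappa\int_0^\infty \tau^2|\hat f(\tau ma)|^2 \d\tau.
$$
It is also bounded by $C/(m^2|a|^2\vep_a)$, which is summable. Dominated convergence and polarization give \eqref{cov}. Finally $\sigma^2(K) > 0$, because $\hat\1_K(0) \ne 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmR}] Let $f$ be the indicator of the unit square and $A = O\operatorname{diag}(\la,\la^\gamma)$. Then $\Delta = \la^{1+\gamma}$. Writing $y_a = y = (y_1,y_2)$, we have $d_a = 1 + \min(|y_1|,|y_2|)$. Also $|y| \ge |a| \ge 1$, $d_a \le 2|y|$ and $|y|d_a \ge |y_1y_2|$.

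\smallskip
\noi \underline{Case (i).} Let $\tau_1 \ge \tau_2$ be the side lengths. By \eqref{rect}, $V \le C\tau_1^2$. Let $N$ be an integer nearest to $\tau_2$, and let $p = p(N) \le C\log\la$. Then $\|\tau_2/p\| \ge 1/(2p)$, and the term $d=p$ of \eqref{rect} gives $V \ge c\tau_1^2(\log\la)^{-3}$.

The two coordinate directions have weights $\tau_1^2$ and $\tau_2^2$. Any other direction $a = (a_1,a_2)$ has $W_a \le \Delta^2|y_1y_2|^{-3/2} = \sqrt\Delta\,|a_1a_2|^{-3/2}$. So $W \le C\tau_1^2$. Let $\la \to \infty$ with $\|\tau_2\| = 1/2$. The direction normal to the longer side has $d_a = 1$ and $\Var S_a \ge \beta(1)\tau_1^2/4$. Proposition \ref{propC}(ii) applies.

\smallskip
\noi \underline{Case (ii).} Fix $0 < \vep \le 1/20$; constants may depend on $\vep$. One coordinate of $O^\top a$ is at least $|a|/2$ in modulus. By hypothesis the other is at least $c|a|^{-1-\vep}$. Hence
\begin{equation}\label{dio}
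d_a|y|^{1+\vep} \ge c\Delta, \qquad |y| \ge c\Delta^{1/(2+\vep)}, \qquad W_a \le C\Delta|y|^{\vep-1}.
\end{equation}
It follows that $W_a/d_a \le C\min(|y|^{2\vep}, \Delta^2|y|^{-2}) \le C\Delta^{2\vep} = o(W)$.

Fix $M = 2\#{\cal E}$. For $Y \ge 1$, the $M$-principal directions with $|y| \ge Y$ have total weight at most
$$
C\Delta\sum_{j \ge 0} \max(Y,2^{j-1})^{\vep-1} \le C\Delta Y^{\vep-1}\log(2Y).
$$
Taking $Y = c\Delta^{1/(2+\vep)}$ and using \eqref{princ}, we get $W = \Delta^{1/2+o(1)}$, since $\vep$ is arbitrary.

Call $a$ good if $d_a \ge |y|^{4/5}$. By \eqref{dio}, all other directions have $|y| \ge c\Delta^{0.54}$. The principal ones among them therefore have total weight $o(\sqrt\Delta)$, and
$$
W \le C\sqrt\Delta + \sum_{a \text{ good}} W_a.
$$
For large $\la$, Proposition \ref{propL} applies to all good directions, so $V \ge c\sum_{a \text{ good}} W_a$. Minkowski's theorem provides a direction with $|y| \le C\sqrt\Delta$. It is good and has $W_a \ge c\sqrt\Delta$. Hence $V \asymp W$, and Proposition \ref{propC}(i) finishes the proof.
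\end{proof}

\section{Appendix}

\subsection{Principal directions}

Let $B$ be a convex set symmetric about the origin. Then
\begin{equation}\label{count}
\#\{a : y_a \in B\} \le \max(1, |B|/\Delta).
\end{equation}
Indeed, suppose there are $k \ge 2$ such directions, and order the $2k$ vectors $\pm y_a$ by angle. Consecutive vectors form with the origin $2k$ non-overlapping triangles in $B$. Each has area at least $\Delta/2$.

\begin{prop}\label{propA} The bounds \eqref{princ} hold for $\Delta \ge 1$ and $M \ge 2\#{\cal E}$, with constants depending only on ${\cal E}$.
\end{prop}

\begin{proof} Minkowski's theorem gives a direction with $|y_a| \le C\sqrt\Delta$. Then $d_a \le C\sqrt\Delta$, so $W \ge W_a \ge c\sqrt\Delta$.

Fix $j$. For each $v \in {\cal E}$, the set $\{y: |y| \le r, \, |y \cdot v| \le 2^{j+1}\}$ has area at most $Cr2^j$. By \eqref{count}, the $i$th direction in the $j$th list has $|y_a| \ge ci\Delta2^{-j}$ whenever $i \ge 2\#{\cal E}$. So the directions with $i > M$ have total weight at most $C2^j/M$.

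For $j \ge 1$ we also have $|y_a| \ge c2^j$. The same weight is then at most
$$
C\Delta^2 2^{-j} \sum_{i \ge 1} \max(i\Delta2^{-j}, 2^j)^{-2} \le C\Delta2^{-j}.
$$
Summing $\min(2^j/M, \Delta2^{-j})$ over $j$ gives $C\sqrt{\Delta/M}$. Finally, each principal direction in a list with $j \ge 1$ has $W_a \le C\Delta^2 8^{-j}$, so $W < \infty$.
\end{proof}

\subsection{A lower bound in one direction}

The multiplicative function $\beta/\beta(1)$ is the Dirichlet convolution of $1$ with a multiplicative function. The latter takes the values $O(p^{-2})$ at $p$, $O(1)$ at $p^2$, and $0$ at higher powers of $p$. Its Dirichlet series converges absolutely at $2/3$. Hence
\begin{equation}\label{mean}
\sum_{d \le x} \beta(d) = \kappa x + O(x^{2/3}).
\end{equation}

\begin{prop}\label{propL} Let $f = \1_K$ for a convex polygon $K$. There are $c, L > 0$, depending only on $K$, such that $\Var S_a \ge cW_a$ whenever $d_a \ge \max(L, |y_a|^{4/5})$.
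\end{prop}

\begin{proof} Write $y = y_a$, $g = g_a$ and $\psi(s) := s^{-4}|\hat g(1/s)|^2$. As in \eqref{four}, $\Var S_a \ge \sum_d \beta(d)\psi(d)$. We may assume $d_a \ge 2$. Then $d_a \le C|y|$, and $g$ is continuous and piecewise linear. By Plancherel's theorem and \eqref{ga},
$$
\int_0^\infty \psi(s) \, \d s = \frac{1}{8\pi^2} \int g'^2 = \frac{\Delta^2}{8\pi^2|y|^3} \int h_\theta'^2.
$$

We claim that $\int h_\theta'^2 \ge c/\min_v|\theta \cdot v|$. If the minimum is bounded below, this holds because $h_\theta$ has uniformly bounded support and integral $|K|$. If it is small and attained at $v$, one endpoint of $v$ is an extremum of $\theta \cdot x$ on $K$. Then $h_\theta$ changes from $0$ to at least $|v|/2$ over an interval of length $|\theta \cdot v|$, and the Cauchy--Schwarz inequality proves the claim. Thus $\int_0^\infty \psi \ge cW_a$.

The argument for \eqref{coef} gives $\psi(s) \le CW_ad_a(s+d_a)^{-2}$ for all $s>0$. We can therefore fix $T$, depending only on $K$, such that $\int_I \psi \ge cW_a$ on $I := [d_a/T, Td_a]$.

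By \eqref{ga}, the total variations of $g(s)$ and $sg(s)$ are at most $C\Delta/|y|$ and $C\Delta$, respectively. Hence $|\hat g(1/s)| \le C\Delta s/|y|$ and $|(\hat g)'(1/s)| \le C\Delta s$. On $I$ this gives
$$
\psi \le CW_a/d_a, \qquad |\psi'| \le CW_a|y|/d_a^3.
$$
Partial summation with \eqref{mean} yields
$$
\Big| \sum_{d \in I} \beta(d)\psi(d) - \kappa\int_I \psi \Big| \le CW_a\big(d_a^{-1/3} + |y|d_a^{-4/3}\big) \le CW_a d_a^{-1/12},
$$
because $|y| \le d_a^{5/4}$. Taking $L$ large completes the proof.
\end{proof}

\end{document}
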